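\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\la}{\lambda}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Or}{{\rm O}}
\newcommand{\LR}{\mathtt{LR}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lk}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title[Flagged branching rule from $\GL_n$ to $\Or_n$]
{A reflection proof of the flagged branching rule from $\GL_n$ to $\Or_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

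\begin{abstract}
We give a short proof of the formula of Jang and Kwon, which expresses every branching multiplicity from $\GL_n$ to $\Or_n$ as a number of flagged Littlewood-Richardson tableaux. The formula is obtained from the determinantal expression for the orthogonal characters by a single sign-reversing involution, built from Bender-Knuth moves and the complement of one column.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 1$. Write $\cP_n$ for the set of partitions with at most $n$ parts, $\cP_n^{(2)}$ for those among them whose parts are all even, and $\mathcal P(\Or_n)$ for the set of partitions $\mu$ whose conjugate satisfies $\mu'_1+\mu'_2\le n$. The irreducible polynomial representations $V^\la_{\GL_n}$ of the complex general linear group are indexed by $\la\in\cP_n$, and the irreducible representations $V^\mu_{\Or_n}$ of the orthogonal group by $\mu\in\mathcal P(\Or_n)$. We are concerned with the multiplicity
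\begin{equation}\label{eq:mult}
\left[V^\la_{\GL_n}:V^\mu_{\Or_n}\right]=\dim{\rm Hom}_{\Or_n}\left(V^\mu_{\Or_n},V^\la_{\GL_n}\right).
\end{equation}
When $\la$ has at most $n/2$ parts, Littlewood \cite{Li} identified it with the sum of the Littlewood-Richardson (LR) coefficients $c^\la_{\delta\mu}$ over $\delta\in\cP_n^{(2)}$. For general $\la$ there are alternating formulas, such as that of Enright and Willenbring \cite{EW}.

For the symplectic group, positive rules valid for all $\la$ are due to Sundaram \cite{Su}, Kwon \cite{Kw}, and Lecouvey and Lenart \cite{LL}. For $\Or_n$, Jang and Kwon \cite{JK} showed that Littlewood's formula remains true for all $\la$ once a flag condition is imposed on the LR tableaux. Their proof passes through Howe duality and the spinor model for crystals of type $D_\infty$. It constructs a separation algorithm on this model and determines its image by an induction with many cases, treating $n\ge 2\mu'_1$ and $n<2\mu'_1$ separately. Frohmader \cite{Fr} later gave a simpler statement of the rule, but derived it from \cite{JK}, and we know of no independent proof. A different description of the restriction to ${\rm SO}_n$, based on $\imath$quantum groups, is due to Watanabe \cite{Wa}.

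The purpose of this paper is to prove the rule of Jang and Kwon directly. To state it, put $p=\mu'_1$ and $q=\mu'_2$, and let $\mu^\pi$ be the diagram of $\mu$ turned through $180^\circ$. Let $\LR^\la_{\delta\mu^\pi}$ be the set of companion tableaux, of shape $\mu^\pi$, of the LR tableaux on $\la/\delta$ (see Section \ref{subsec:LR}). Given $U\in\LR^\la_{\delta\mu^\pi}$, let $\sigma_1>\dots>\sigma_p$ be the entries of its last column and $\tau_1>\dots>\tau_q$ those of the column before it. For $1\le i\le p$ and $1\le j\le q$, set
\begin{equation}\label{eq:mn}
\begin{split}
m_i&=\min\{n+1-\sigma_i,\ 2i-1\},\\
n_j&=\text{the $j$-th smallest element of }\{j+1,\dots,n\}\setminus\{m_{j+1},\dots,m_p\}.
\end{split}
\end{equation}

\begin{thm}[{\cite[Theorems 1.1 and 4.17]{JK}}]\label{thm:main}
For all $\la\in\cP_n$ and $\mu\in\mathcal P(\Or_n)$,
\[
\left[V^\la_{\GL_n}:V^\mu_{\Or_n}\right]=\sum_{\delta\in\cP^{(2)}_n}\underline{c}^\la_{\delta\mu},
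\]
where $\underline{c}^\la_{\delta\mu}$ counts the tableaux $U\in\LR^\la_{\delta\mu^\pi}$ satisfying
\begin{equation}\label{eq:flag}
\tau_j+n_j\le n+1\qquad(1\le j\le q).
\end{equation}
\end{thm}

In \cite[Definition 4.6]{JK}, the bound $2i-1$ in $m_i$ is replaced by $n-p+i$ when $i>n-p$. This changes nothing, since $n+1-\sigma_i\le n-p+i\le 2i-1$ for such $i$. The rule also has a second form in \cite{JK}, on the conjugate shapes, which we obtain in Proposition \ref{prop:conj}. We do not reprove the statement that the separation algorithm is a bijection \cite[Theorem 4.4]{JK}, since our argument makes no use of the spinor model.

Our proof uses three classical facts: Pieri's rule, the description of the $\Or_n$-fixed vectors in $V^\la_{\GL_n}$, and the determinantal formula for the character of $V^\mu_{\Or_n}$. They turn \eqref{eq:mult} into a signed count of sequences of columns, and each sequence defines a walk. The walk stays in a Weyl chamber of type $D$ exactly when the columns form a semistandard tableau satisfying \eqref{eq:flag}. Walks which meet a wall of type $A$ are cancelled by a Bender-Knuth move. The key point is that the one remaining wall needs no new construction: because $\delta$ is summed over all even weights, one may replace the first column by its complement, and this carries that wall to a wall of type $A$.

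The cancellation at the walls of type $A$ is a transposed form of Stembridge's proof of the LR rule \cite{St}, which applies the involutions of \cite{BK} to part of a tableau; see also \cite{Ga,RS}. The setting of walks is the reflection principle of Gessel and Zeilberger \cite{GZ}, and reflection arguments for the orthogonal determinants themselves are found in \cite{FK}. The condition \eqref{eq:orth} below, which we use in place of \eqref{eq:flag}, is the one defining Proctor's orthogonal tableaux \cite{Pr} in the reversed alphabet. Its connection with \eqref{eq:flag} is due to Frohmader \cite{Fr}, and it is expressed through the complement of a column in \cite{Wa}.

Section \ref{sec:prelim} fixes notation and states the classical facts. Section \ref{sec:reflection} constructs the reflections. In Section \ref{sec:flag} we rewrite the flag conditions, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}. Section \ref{subsec:conj} is needed only for the second form of the rule.

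\section{Tableaux and characters}\label{sec:prelim}

\subsection{Littlewood-Richardson tableaux}\label{subsec:LR}

Let $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)\in\Z^n$. A vector in $\Z^n$ is \emph{dominant} if it is weakly decreasing, and \emph{even} if all its entries are even. Negative entries are allowed. We identify a subset $C\subset[n]$ with its indicator vector in $\Z^n$, and put
\[
C\lk k=\left|C\cap\{n-k+1,\dots,n\}\right|\qquad(0\le k\le n).
\]

The word $w(T)$ of a tableau $T$ lists its columns from right to left, each from top to bottom. Let $\alpha,\gamma$ be partitions and $\kappa$ a skew shape. We denote by $\LR^\gamma_{\alpha\kappa}$ the set of semistandard tableaux $T$ of shape $\kappa$ with the following \emph{lattice property}: if we start from $\alpha$ and, for each successive letter $i$ of $w(T)$, add a cell to row $i$, then we pass only through partitions and end at $\gamma$. This is the usual description of companion tableaux \cite[\S5.2]{Ful}, written $(T\to H_\alpha)=H_\gamma$ in \cite{JK}. Since the letters of a column are read in increasing order, it is enough to test the lattice property at the end of each column.

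From now on we fix $\mu\in\mathcal P(\Or_n)$ and an integer $N\ge\max\{\mu_1,2\}$. We record a tableau of shape $\mu^\pi$ by the sets $C_1,\dots,C_N$ of entries in its columns, numbered from the right. For $\la,\delta\in\cP_n$, the set $\LR^\la_{\delta\mu^\pi}$ then consists of the sequences of subsets of $[n]$ with $|C_j|=\mu'_j$ such that
\begin{gather}
\delta+C_1+\dots+C_j\ \text{ is dominant for all $j$, and equals $\la$ for $j=N$},\label{eq:lattice}\\
C_{j+1}\lk k\le C_j\lk k\qquad(1\le j<N,\ 0\le k\le n).\label{eq:ss}
\end{gather}
Indeed, the columns are aligned at the bottom, so \eqref{eq:ss} says that the rows weakly increase.

\subsection{Characters}\label{subsec:char}

For dominant $\nu\in\Z^n$, let $V^\nu_{\GL_n}$ be the irreducible rational representation with highest weight $\nu$. Let $\Lambda^d$ be the $d$-th exterior power of $\C^n$, taken to be zero unless $0\le d\le n$, and let $e_d$ be its character on $\Or_n$. We use the following facts.

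\begin{itemize}
\item[(F1)] (Pieri's rule, in dual form.) The $\GL_n$-module $V^\nu_{\GL_n}\otimes(\Lambda^d)^*$ is the direct sum of the $V^{\nu-C}_{\GL_n}$ over the $d$-element sets $C\subset[n]$ with $\nu-C$ dominant.

\item[(F2)] The space of $\Or_n$-fixed vectors in $V^\nu_{\GL_n}$ has dimension $1$ if $\nu$ is even, and is zero otherwise. See \cite[Chapter VII, \S3]{Mac} for partitions; the general case follows on tensoring with a power of $\det^2$.

\item[(F3)] The character of $V^\mu_{\Or_n}$ is
\[
\chi_\mu=\tfrac12\det\left(e_{\mu'_i-i+j}+e_{\mu'_i-i-j+2}\right)_{1\le i,j\le N}.
\]
This is Weyl's formula \cite[Chapter VII, \S9]{We} in the dual form given in \cite[\S2.3]{KT}. It holds on the whole of $\Or_n$ for every $\mu\in\mathcal P(\Or_n)$; see also \cite[\S2.4]{Ok}.
\end{itemize}

Let $W$ be the Weyl group of type $D_N$. It consists of the maps
\[
g:(x_1,\dots,x_N)\longmapsto(\varepsilon_1x_{\omega(1)},\dots,\varepsilon_Nx_{\omega(N)}),
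\]
where $\omega$ is a permutation and the signs $\varepsilon_j=\pm1$ have product $1$. We put $\sgn(g)=\det g=\sgn(\omega)$, and define $y=(y_1,\dots,y_N)$ by
\[
y_i=\tfrac n2+i-1-\mu'_i .
\]
Since $y_1+y_2=n+1-\mu'_1-\mu'_2>0$, we have
\begin{equation}\label{eq:y}
|y_1|<y_2<\dots<y_N .
\end{equation}

\begin{lem}\label{lem:det}
We have
\[
\chi_\mu=\sum_{g\in W}\sgn(g)\prod_{j=1}^N e_{\frac n2+j-1-(gy)_j}.
\]
\end{lem}

\begin{proof}
Expand the determinant in (F3), choosing in column $j$ the first summand $(\varepsilon_j=1)$ or the second $(\varepsilon_j=-1)$. The two summands agree in the first column, so we may drop the factor $\frac12$ and keep only the choices with $\prod_j\varepsilon_j=1$. With $i=\omega(j)$, the index $\frac n2+j-1-\varepsilon_jy_i$ equals $\mu'_i-i+j$ if $\varepsilon_j=1$, and $n-(\mu'_i-i-j+2)$ if $\varepsilon_j=-1$. On $\Or_n$ we have $e_{n-d}=\det\cdot\, e_d$ and $\det^2=1$. The number of minus signs is even, so the two sums agree term by term.
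\end{proof}

\section{Reflection algorithm}\label{sec:reflection}

\subsection{Chains}\label{subsec:chains}

In this section $\la$ is any dominant vector in $\Z^n$.

\begin{df}
Let $\bX(\la)$ be the set of sequences $\bC=(C_1,\dots,C_N)$ of subsets of $[n]$ such that the vectors
\[
\nu^j=\la-C_N-\dots-C_{j+1}\qquad(0\le j\le N)
\]
are all dominant and $\nu^0$ is even.
\end{df}

\begin{lem}\label{lem:count}
For any integers $d_1,\dots,d_N$, the number of $\bC\in\bX(\la)$ with $|C_j|=d_j$ for all $j$ is
$\dim{\rm Hom}_{\Or_n}\left(\Lambda^{d_1}\otimes\dots\otimes\Lambda^{d_N},V^\la_{\GL_n}\right)$.
\end{lem}

\begin{proof}
Decompose $V^\la_{\GL_n}\otimes(\Lambda^{d_N})^*\otimes\dots\otimes(\Lambda^{d_1})^*$ by applying (F1) $N$ times, and count the $\Or_n$-fixed vectors by (F2).
\end{proof}

\begin{lem}\label{lem:compl}
Replacing $C_1$ by $[n]\setminus C_1$ defines a bijection $\iota:\bX(\la)\to\bX(\la+\one)$.
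\end{lem}

\begin{proof}
The new vectors are $\nu^j+\one$ for $j\ge1$, and $\nu^0+2C_1$ for $j=0$. The last one is even and differs from $\nu^1+\one$ by the indicator vector of $[n]\setminus C_1$. It is therefore obtained from the dominant vector $\nu^1+\one$ by rounding each entry down to an even integer, and so is dominant. Thus $\iota$ is well defined. Applying it twice gives the identity map of $\bX(\la)=\bX(\la+2\cdot\one)$.
\end{proof}

\subsection{Walks and reflections}\label{subsec:walks}

To $\bC\in\bX(\la)$ we attach the walk $x(0),x(1),\dots,x(n)$ in $\mathbb R^N$ given by
\[
x_j(k)=\tfrac k2+j-1-C_j\lk k .
\]
Put $\beta_0(x)=x_1+x_2$, and $\beta_j(x)=x_{j+1}-x_j$ for $1\le j<N$. Let $r_j\in W$ be the reflection in the wall $\beta_j=0$. Thus $r_0$ replaces $(x_1,x_2)$ by $(-x_2,-x_1)$, and $r_j$ exchanges $x_j$ and $x_{j+1}$ for $j\geq 1$. Along the walk,
\begin{equation}\label{eq:beta}
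\begin{split}
\beta_0(x(k))&=1+k-C_1\lk k-C_2\lk k,\\
\beta_j(x(k))&=1+C_j\lk k-C_{j+1}\lk k\qquad(1\le j<N).
\end{split}
\end{equation}
Each of these integers starts at $1$ and changes by at most $1$ at every step. For $0\le j<N$ and $1\le k\le n$, let $\bX_{j,k}(\la)$ be the set of $\bC\in\bX(\la)$ for which $k$ is the first time at which $\beta_j(x(k))=0$.

\begin{prop}\label{prop:reflect}
There is an involution $\Phi_{j,k}$ of $\bX_{j,k}(\la)$ which leaves $x(0),\dots,x(k)$ unchanged and replaces $x(n)$ by $r_jx(n)$.
\end{prop}

\begin{proof}
\emph{Case 1: $j\ge1$.} Since $\beta_j$ drops from $1$ to $0$ at time $k$, we have
\begin{equation}\label{eq:edge}
n-k+1\notin C_j .
\end{equation}
Call $i\in[n-k]$ \emph{free} if it lies in exactly one of $C_j$ and $C_{j+1}$. Divide the free indices into \emph{blocks} according to the value of $\nu^{j-1}_i$. Because $\nu^j=\nu^{j-1}+C_j$ is dominant, each block, in increasing order, consists of $u$ elements of $C_j$ followed by $v$ elements of $C_{j+1}$, for some $u,v\ge0$. Redistribute every block so that its first $v$ elements go to $C_j$ and its last $u$ elements to $C_{j+1}$. Call the resulting sequence $\bC'=\Phi_{j,k}(\bC)$.

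The sum $C_j+C_{j+1}$ is unchanged, so among $\nu^0,\dots,\nu^N$ only $\nu^j$ changes. Suppose that the new vector $\nu^{j-1}+C'_j$ increases from position $i$ to position $i+1$. Then
\[
\nu^{j-1}_i=\nu^{j-1}_{i+1},\qquad i\notin C'_j,\qquad i+1\in C'_j ,
\]
and the dominance of $\nu^{j+1}=\nu^{j-1}+C'_j+C'_{j+1}$ forces $i\in C'_{j+1}$ and $i+1\notin C'_{j+1}$. If $i<n-k$, then $i$ and $i+1$ lie in one block, in the order excluded by the construction. If $i=n-k$, we contradict \eqref{eq:edge}. If $i>n-k$, then nothing was changed at $i$ or $i+1$, and we contradict the dominance of $\nu^j$. Hence $\bC'\in\bX(\la)$.

The walk is unchanged up to time $k$, and $\bC'$ has the same blocks as $\bC$. So $\Phi_{j,k}$ is an involution of $\bX_{j,k}(\la)$. It exchanges the numbers $|C_j\cap[n-k]|$ and $|C_{j+1}\cap[n-k]|$, and hence the increments of $x_j$ and $x_{j+1}$ from time $k$ to time $n$. As $x_j(k)=x_{j+1}(k)$, it exchanges $x_j(n)$ and $x_{j+1}(n)$.

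\emph{Case 2: $j=0$.} The bijection $\iota$ changes the sign of the first coordinate of the walk and keeps the other coordinates. This sign change interchanges $\beta_0$ and $\beta_1$, and conjugates $r_1$ to $r_0$. Thus $\iota$ maps $\bX_{0,k}(\la)$ onto $\bX_{1,k}(\la+\one)$, and we take $\Phi_{0,k}=\iota^{-1}\,\Phi_{1,k}\,\iota$.
\end{proof}

\begin{ex}
Let $n=8$, $N=2$, $\la=(5,4,4,3,2,2,0,0)$ and $\bC=(\{1,3,4,5,6\},\{3,5,6\})$, so that $\nu^0=(4,4,2,2,0,0,0,0)$. The first values of $\beta_0$ along the walk are $1,2,3,2,1,1,0$, so $\bC\in\bX_{0,6}(\la)$. The only free index of $\iota(\bC)$ is $2$, and $\Phi_{0,6}$ acts by
\begin{align*}
\bC\ &\overset{\iota}{\longmapsto}\ (\{2,7,8\},\{3,5,6\})\ \overset{\Phi_{1,6}}{\longmapsto}\ (\{7,8\},\{2,3,5,6\})\\
&\overset{\iota^{-1}}{\longmapsto}\ (\{1,2,3,4,5,6\},\{2,3,5,6\}).
\end{align*}
The endpoint moves from $(-1,2)$ to $(-2,1)$, and $\nu^0$ becomes $(4,2,2,2,0,0,0,0)$. These are the two tableaux whose contributions cancel in the alternating sum computed in \cite[Example 4.18]{JK}.
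\end{ex}

\section{Flag conditions}\label{sec:flag}

\subsection{The condition on two columns}\label{subsec:two}

Let $\la,\delta\in\cP_n$ and $U=(C_1,\dots,C_N)\in\LR^\la_{\delta\mu^\pi}$. Put
\[
a_i=n+1-\sigma_i,\qquad b_j=n+1-\tau_j,\qquad h(k)=k-C_1\lk k .
\]
The sequences $(a_i)$, $(b_j)$ and $(m_i)$ are strictly increasing, with $i\le m_i\le a_i$ and $a_j\le b_j$. In particular the set in \eqref{eq:mn} has $n-p\ge q$ elements, so $n_j$ exists. The function $h(k)$ counts the elements of $[k]$ which are not among the $a_i$, so it is weakly increasing.

\begin{lem}\label{lem:flag}
Under the above hypothesis, the following hold.
\begin{itemize}
\item[(1)] For $1\le j\le q$ and $a_j\le k\le n$, we have $n_j\le k$ if and only if $h(k)\ge j$.
\item[(2)] The condition \eqref{eq:flag} is equivalent to
\begin{equation}\label{eq:orth}
C_1\lk k+C_2\lk k\le k\qquad(0\le k\le n).
\end{equation}
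\end{itemize}
\end{lem}

\begin{proof}
(1) The number of $i$ with $m_i\le k$ is $M=\max\{C_1\lk k,\min\{p,\lceil k/2\rceil\}\}$, and these $i$ include $1,\dots,j$. So the set in \eqref{eq:mn} has $(k-j)-(M-j)=k-M$ elements not exceeding $k$, and $n_j\le k$ means $k-M\ge j$. This implies $h(k)\ge j$. Conversely, if $h(k)\ge j$, then $k\ge j+C_1\lk k\ge 2j$. Hence $k-\lceil k/2\rceil\ge j$ as well, and $k-M\ge j$.

(2) The condition \eqref{eq:flag} reads $n_j\le b_j$, which by (1) is $h(b_j)\ge j$. The condition \eqref{eq:orth} reads $h(k)\ge C_2\lk k$. Since $C_2\lk k$ increases only at the points $k=b_j$, where its value is $j$, and $h$ is nonnegative and weakly increasing, the two conditions agree.
\end{proof}

\subsection{The conjugate form}\label{subsec:conj}

We now recall the second flag condition of \cite[Definition 4.1]{JK}. Put $\delta^{\rm rev}_k=\delta_{n+1-k}$. For $S\in\LR^{\la'}_{\delta'\mu'}$, let $s_1\le\dots\le s_p$ be its first row and $t_1\le\dots\le t_q$ its second row. For $i=p,\dots,1$ in turn, let $\ov m_i$ be the largest $k$ such that
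\begin{equation}\label{eq:mbar}
i\le k\le\min\{2i-1,n-p+i\},\qquad k\notin\{\ov m_{i+1},\dots,\ov m_p\},\qquad\delta^{\rm rev}_k<s_i .
\end{equation}
Define $\ov n_j$ from $(\ov m_i)$ as in \eqref{eq:mn}. Let $\ov c^\la_{\delta\mu}$ be the number of $S$ with $t_j>\delta^{\rm rev}_{\ov n_j}$ for $1\le j\le q$.

\begin{prop}\label{prop:conj}
We have $\ov c^\la_{\delta\mu}=\underline c^\la_{\delta\mu}$.
\end{prop}

\begin{proof}
\emph{Step 1.} We recall the standard bijection between $\LR^{\la'}_{\delta'\mu'}$ and $\LR^\la_{\delta\mu^\pi}$ (cf.\ \cite{HS}). Let $Q$ be a semistandard tableau of shape $\la/\delta$ in which $p+1-i$ occurs $\mu_i$ times for each $i$. Let $f(i,j)$ be the $j$-th cell from the left containing $p+1-i$. Write the column indices of $f(i,1),f(i,2),\dots$ down the $i$-th column of a filling $S$ of $\mu'$. Write their row indices, from right to left, in the $i$-th row from the bottom of a filling $U$ of $\mu^\pi$. Each of $S$ and $U$ determines $Q$.

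The semistandard $S$ which arise are the elements of $\LR^{\la'}_{\delta'\mu'}$. The semistandard $U$ which arise are those with the lattice property for the row word, read from right to left and top to bottom. These are the elements of $\LR^\la_{\delta\mu^\pi}$, by the Knuth equivalence of row and column words \cite[\S\S2.3, 5.2]{Ful}.

It remains to see that $S$ is semistandard if and only if $U$ is. If $f(i,j)$ is weakly left of $f(i+1,j)$, then it is strictly lower, having the larger entry. This gives one direction. Conversely, let $U$ be semistandard, and suppose that for some $i$ there is a largest $j$ with $f(i,j)$ strictly right of $f(i+1,j)$. The cell in the row of $f(i+1,j)$ and the column of $f(i,j)$ must contain $p-i$, so it is $f(i+1,l)$ with $l>j$. Then $f(i,l)$ is strictly right of $f(i+1,l)$, contrary to the choice of $j$.

Now fix corresponding $S$, $Q$ and $U$, and say that row $n+1-k$ has \emph{level} $k$. The cell $f(i,1)$ has level $a_i$ and column $s_i$, and $f(j,2)$ has level $b_j$ and column $t_j$. The level of $f(i,l)$ weakly increases with $l$. If column $s$ of $\la/\delta$ is not empty, its top cell has level $K(s)=n-\delta'_s$, and $\delta^{\rm rev}_k<s$ if and only if $k\le K(s)$.

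\emph{Step 2.} We show that $\ov m_i=m_i$ by descending induction on $i$. The number $m_i$ satisfies \eqref{eq:mbar}. Suppose that some $k=m_i+d$ with $d>0$ does too. Then $m_i<2i-1$, so $m_i=a_i<k\le K(s_i)$. The cell $d$ places above $f(i,1)$ thus lies in $\la/\delta$, and it is $f(i',l)$ with $i'\ge i+d$. Hence $k=a_i+d\le a_{i+d}\le a_{i'}\le k$. Since $k\le2i-1$, we get $k=m_{i+d}=\ov m_{i+d}$, contrary to \eqref{eq:mbar}.

\emph{Step 3.} Now $\ov n_j=n_j$. By Lemma \ref{lem:flag}(1), the condition on $S$ says that $h(K(t_j))\ge j$ for all $j$, and \eqref{eq:flag} says that $h(b_j)\ge j$ for all $j$. The latter implies the former because $b_j\le K(t_j)$. Conversely, assume the former, and suppose that $j$ is largest with $h(b_j)<j$. Let $k$ be least with $h(k)=j$. Then $b_j<k\le K(t_j)$, and $k$ is not among the $a_i$. The cell of level $k$ in column $t_j$ lies above $f(j,2)$ in $\la/\delta$, so it is $f(i,l)$ with $i>j$ and $l\ge2$. Then $b_i\le k$ and $h(b_i)\le j<i$, contrary to the choice of $j$.
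\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Let $\la\in\cP_n$ and $\mu\in\mathcal P(\Or_n)$. The walk of $\bC\in\bX(\la)$ ends at the point with coordinates $x_j(n)=\frac n2+j-1-|C_j|$. So Lemmas \ref{lem:det} and \ref{lem:count} give
\begin{equation}\label{eq:signed}
\left[V^\la_{\GL_n}:V^\mu_{\Or_n}\right]=\sum_{(g,\bC)}\sgn(g),
\end{equation}
where the sum is over the pairs $(g,\bC)\in W\times\bX(\la)$ with $x(n)=gy$.

Suppose that the walk of $\bC$ meets one of the walls $\beta_j=0$. Let $k$ be the first time at which this happens, and let $j$ be the least index with $\beta_j(x(k))=0$. Send $(g,\bC)$ to
\[
(r_jg,\ \Phi_{j,k}(\bC)).
\]
By Proposition \ref{prop:reflect}, this is another pair in \eqref{eq:signed}. Its walk is the same up to time $k$, so it has the same $k$ and $j$. We thus have a sign-reversing involution, and all such pairs cancel.

For the remaining pairs, every $\beta_j$ is positive along the whole walk. By \eqref{eq:beta}, this says exactly that $\bC$ satisfies \eqref{eq:ss} and \eqref{eq:orth}. The endpoint $x=gy$ then satisfies $|x_1|<x_2<\dots<x_N$. Comparing with \eqref{eq:y}, we see that $g$ has $\omega={\rm id}$ and $\varepsilon_2=\dots=\varepsilon_N=1$, so $g$ is the identity. Therefore the multiplicity is the number of $\bC\in\bX(\la)$ which satisfy $|C_j|=\mu'_j$ for all $j$, together with \eqref{eq:ss} and \eqref{eq:orth}.

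For such $\bC$, put $\delta=\nu^0$. The case $k=1$ of \eqref{eq:ss} and \eqref{eq:orth} shows that $n\notin C_j$ for $j\ge2$. Hence $\delta_n\ge\la_n-1\ge-1$, and since $\delta$ is even and dominant, $\delta\in\cP_n^{(2)}$. By \eqref{eq:lattice} and \eqref{eq:ss}, the sequences with a given $\delta\in\cP^{(2)}_n$ are precisely the elements of $\LR^\la_{\delta\mu^\pi}$ satisfying \eqref{eq:orth}. By Lemma \ref{lem:flag}(2), there are $\underline c^\la_{\delta\mu}$ of them. This proves Theorem \ref{thm:main}. \qed

\begin{rem}
With Proposition \ref{prop:conj} we obtain both equalities of \cite[Theorem 4.17]{JK}:
\[
\left[V^\la_{\GL_n}:V^\mu_{\Or_n}\right]=\sum_{\delta\in\cP^{(2)}_n}\ov c^\la_{\delta\mu}=\sum_{\delta\in\cP^{(2)}_n}\underline c^\la_{\delta\mu}.
\]
If $\la$ has at most $n/2$ parts, then all entries of $U$ are at most $n/2$, so $C_j\lk k\le k/2$. In this case \eqref{eq:orth} is automatic, and the theorem reduces to Littlewood's formula.
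\end{rem}

\end{document}
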